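\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Tarski}{\textup{\textsc{Tarski}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title{Covering a Cube by Orthants:\\ A Short Proof for Tarski Fixed Points in Four Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen, Li and Yannakakis \cite{CLY26} that $\Tarski^*(n,3)$ can be solved with $O(\log n)$ queries, and hence that a fixed point of a monotone map on $[n]^4$ can be found with $O(\log^2 n)$ queries.

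The two earlier proofs both rely on the theory of safe functions. Ours does not. The algorithm greedily covers a cube by orthants, one per query, and a single application of the Poincar\'e--Miranda theorem shows that four of these orthants determine a solution. The algorithm can be implemented in time polynomial in $\log n$.
\end{abstract}

\section{Introduction}

Tarski's theorem \cite{Tar55} states that an order-preserving map from a complete lattice to itself has a fixed point. Finding one is a common generalization of several well-studied problems, among them solving simple stochastic games and computing pure equilibria of supermodular games \cite{EPRY20}.

We consider the grid $[n]^k=\{1,\dots,n\}^k$ with the coordinatewise order $\preceq$. A map $F$ is \emph{monotone} if $x\preceq y$ implies $F(x)\preceq F(y)$. In the problem $\Tarski(n,k)$, an algorithm may evaluate an unknown monotone $F:[n]^k\to[n]^k$ at points of its choice, and must output a point $x$ with $F(x)=x$. Its cost is the number of evaluations, or \emph{queries}.

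\subsection{Prior Work}

Nested binary search takes $O(\log^k n)$ queries for constant $k$ \cite{DQY11}, and $\Omega(\log^2 n)$ queries are needed as soon as $k\ge2$ \cite{EPRY20}. Fearnley, P\'alv\"olgyi and Savani \cite{FPS22} matched this lower bound for $k=3$, and Haslebacher and Lill \cite{HL25} later did so by another method.

Chen, Li and Yannakakis \cite{CLY26} matched it for $k=4$. Their proof first uses the machinery of \cite{CLY23} to pass to \emph{safe} functions, which have exactly one fixed point on every slice of the grid. It then defines a set of candidate solutions, and proves that this set contains a solution by means of a recursively constructed monotone path. Finally, a case analysis over slices of dimension one, two and three shows how to shrink the set.

A second proof follows from the work of Chen, Gao, Li, Rubinstein and Yannakakis \cite{CGLRY26}, who obtain the bound $O(5^k(\log n)^{\lceil\log_2k\rceil})$ for all $k\ge3$. Their algorithm also starts from the reduction to safe functions, which it imports from \cite{CLY23,CLY26}. It keeps bounds on the fixed point of every slice, derives two candidate sets from them, separates these sets along a coordinate, and recurses on the dimension.

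\subsection{Our Contributions}

We give a new proof of the main results of \cite{CLY26}.

\begin{theorem}\label{thm:four}
$\Tarski(n,4)$ can be solved deterministically with $O(\log^2n)$ queries.
\end{theorem}

As in \cite{CLY26}, this is a consequence of a stronger statement about the problem $\Tarski^*$, whose definition is recalled below.

\begin{theorem}\label{thm:main}
$\Tarski^*(n,3)$ can be solved deterministically with $O(\log n)$ queries.
\end{theorem}

The proof of Theorem~\ref{thm:main} consists of three short lemmas. It works directly with the given function, with no safe functions, slices, monotone paths or recursion. The only outside result it uses is Brouwer's fixed point theorem, in the form due to Poincar\'e and Miranda. In addition, our algorithms for both theorems can be run in $(\log n)^{O(1)}$ time (Appendix~\ref{app:time}). The algorithm of \cite{CLY26} is not time-efficient, and its authors raise time efficiency as an open problem.

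The bound of \cite{CLY26} in higher dimensions, since improved by \cite{CGLRY26}, follows as before.\footnote{The decomposition theorem of \cite{CL22} states that if $\Tarski^*(n,a)$ and $\Tarski^*(n,b)$ can be solved with $q_a$ and $q_b$ queries, then $\Tarski^*(n,a+b)$ can be solved with $O((b+1)q_aq_b)$ queries. Pad $k-1$ to a multiple of three with dummy coordinates, and combine this with Theorem~\ref{thm:main} and Lemma~\ref{lem:reduction}. The decomposition theorem is used only for Corollary~\ref{cor:high}.}

\begin{corollary}\label{cor:high}
For constant $k$, $\Tarski(n,k)$ can be solved with $O(\log^{\lceil(k-1)/3\rceil+1}n)$ queries.
\end{corollary}

\noindent\textbf{The $\Tarski^*$ Problem.}
The input to $\Tarski^*(n,k)$ \cite{CL22} is a function $f:[n]^k\to[n]^k\times\{\pm1\}$ that is monotone in all $k+1$ output coordinates. A \emph{solution} is a point $z\in[n]^k$ such that either
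\begin{itemize}
\item $f(z)_j\ge z_j$ for all $j\in[k]$ and $f(z)_{k+1}=+1$; or
\item $f(z)_j\le z_j$ for all $j\in[k]$ and $f(z)_{k+1}=-1$.
\end{itemize}
A standard binary search \cite{FPS22,CL22} solves $\Tarski(n,k+1)$ with $O(k\log n)$ calls to $\Tarski^*(n,k)$, so Theorem~\ref{thm:main} implies Theorem~\ref{thm:four}. For completeness, this reduction is proved in Appendix~\ref{app:reduction}.

\subsection{Additional Related Work}

The $O(\log^2 n)$ bound fails in higher dimensions. The exponent of $\log n$ must grow with $k$ \cite{CGLRY26,LW26}, and deterministic algorithms need $\Omega(\log^3n)$ queries already for $k=6$ \cite{Zol26}. The strategy of removing a constant fraction of a point set with each query was used for contraction maps in \cite{CLY24,HLSW25}.

\section{Technical Overview}\label{sec:overview}

We start from an observation of \cite{CLY26}. The eight orthants around a point $q\in[n]^3$ form four opposite pairs, and $f(q)$ has four coordinates, one for each pair. If $f(q)_1\ge q_1$, the search is directed away from the orthant $(-,+,+)$, and otherwise away from $(+,-,-)$. Coordinates $2$ and $3$ behave in the same way, and $f(q)_4$ chooses between $(+,+,+)$ and $(-,-,-)$. So if $q$ has many remaining points in both orthants of some pair, one query discards many points. Two difficulties stand between this observation and a proof.

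\subsection{Justifying the Discarded Orthants}

A discarded orthant may well contain solutions. In \cite{CLY26} the discarding rules are refined so that some solution always survives, and proving this is the hardest part of that paper. We maintain no such invariant, and simply continue until \emph{everything} has been discarded.

Let $U_i$ and $D_i$ be the regions discarded because of positive and negative answers in coordinate $i$. At the end these eight sets cover a cube. If they are open and $U_i\cap D_i=\emptyset$ for each $i$, then for topological reasons some point lies in all four $U_i$ or in all four $D_i$. The four queries responsible for that point yield a solution, namely their coordinatewise maximum or minimum. This covering argument is in the spirit of the lemmas of Sperner and Tucker (see \cite{Kuh60}).

\subsection{Handling Ties}

The remaining points may share coordinates with $q$, for instance by lying in a plane. To discard them we need orthants that reach slightly past $q$, yet $U_i$ and $D_i$ must stay disjoint. We achieve both by giving each $i\in[4]$ its own shifted copy of a lattice. A tie in one coordinate is then harmful for only one value of $i$, while it makes at least one more value of $i$ available. Using $d+1$ diagonal shifts of a grid in dimension $d$ is a classical device in dimension theory and computational geometry \cite{Ost65,Cha98}.

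\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:probes} defines the orthants. Section~\ref{sec:alg} gives the algorithm and proves Theorem~\ref{thm:main} from two lemmas, which are proved in Sections~\ref{sec:cover} and~\ref{sec:balanced}.

\section{Preliminaries}\label{sec:prelim}

Fix a monotone $f:[n]^3\to[n]^3\times\{\pm1\}$. Write $\one=(1,1,1)$ and
\[
s^1=(-1,1,1),\qquad s^2=(1,-1,1),\qquad s^3=(1,1,-1),\qquad s^4=(1,1,1).
\]
The vectors $\pm s^1,\dots,\pm s^4$ are exactly the eight elements of $\{\pm1\}^3$.

We work in the real cube $K=[2,8n+6]^3$, which should be viewed as the grid magnified eight times. For $c\in\Z^3$, let $r(c)\in[n]^3$ be the point whose $j$-th coordinate is the element of $[n]$ closest to $c_j/8$, with ties broken downward.

\begin{theorem}[Poincar\'e--Miranda \cite{Mir40}]\label{thm:pm}
Let $h:[a,b]^3\to\R^3$ be continuous. Suppose that, for each $j\in[3]$, we have $h_j\ge0$ on the face $x_j=a$ and $h_j\le0$ on the face $x_j=b$. Then $h$ has a zero.
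\end{theorem}

This is Brouwer's theorem applied to the map that sends $x$ to the point of the cube nearest to $x+h(x)$.

\section{Probes and Their Orthants}\label{sec:probes}

\begin{definition}[Probes]
A \emph{probe of type} $i\in[4]$ is a point $c\in\Z^3$ with $c_1\equiv c_2\equiv c_3\equiv i\pmod 4$. It has two open \emph{orthants}, one for each $\sigma\in\{\pm1\}$:
\[
O(c,\sigma)=\big\{x\in\R^3:\ \sigma s^i_j\,(x_j-c_j)>-2\ \text{ for all }j\in[3]\big\}.
\]
If $i\le3$, the \emph{sign} of $c$ is $+1$ when $8f(r(c))_i\ge c_i$ and $-1$ otherwise. If $i=4$, the sign of $c$ is $f(r(c))_4$.
\end{definition}

The sign of a probe $c$ is revealed by one query, at $r(c)$.

\begin{definition}[Uncovered Points]
Let $Q$ be a finite set of probes and $i\in[4]$. Let $U_i(Q)$ be the union of $O(c,+1)$ over all $c\in Q$ of type $i$ and sign $+1$. Let $D_i(Q)$ be the union of $O(c,-1)$ over all $c\in Q$ of type $i$ and sign $-1$. Let $S(Q)$ be the set of integer points of $K$ that lie in none of these eight sets.
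\end{definition}

The algorithm begins with the six probes
\[
Q_0=\big\{\,i\one,\ (8n+4+i)\one\ :\ i\in[3]\,\big\}.
\]
Since $8\le8f(\cdot)_i\le8n$, the probe $i\one$ has sign $+1$ and the probe $(8n+4+i)\one$ has sign $-1$. Thus, for $i\in[3]$,
\begin{align*}
U_i(Q_0)&=\{x:\ x_i<i+2,\ \text{ and }x_j>i-2\text{ for }j\ne i\},\\
D_i(Q_0)&=\{x:\ x_i>8n+2+i,\ \text{ and }x_j<8n+6+i\text{ for }j\ne i\}.
\end{align*}

\begin{observation}\label{obs:faces}
For $i\in[3]$, the sets $U_i(Q_0)$ and $D_i(Q_0)$ are disjoint. The first contains the face $x_i=2$ of $K$, and the second contains the face $x_i=8n+6$.
\end{observation}

Call $Q$ \emph{valid} if $Q\supseteq Q_0$ and $U_i(Q)\cap D_i(Q)=\emptyset$ for all $i\in[4]$. In particular, $Q_0$ is valid. Our first lemma shows that validity is preserved by any probe that is sure to make progress.

\begin{lemma}\label{lem:valid}
If $Q$ is valid and both orthants of a probe $c$ meet $S(Q)$, then $Q\cup\{c\}$ is valid.
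\end{lemma}

\begin{proof}
Let $c$ have type $i$ and sign $\sigma$. If $Q\cup\{c\}$ is not valid, then some point $x$ lies in $O(c,\sigma)\cap O(c',-\sigma)$, where $c'\in Q$ has type $i$ and sign $-\sigma$. Adding the two inequalities for $x_j$ gives $\sigma s^i_j(c'_j-c_j)>-4$. The left side is a multiple of $4$, so $\sigma s^i_j(c'_j-c_j)\ge0$ for all $j$. Hence $O(c,-\sigma)\subseteq O(c',-\sigma)$. The former set meets $S(Q)$ and the latter does not, a contradiction.
\end{proof}

The second lemma, proved in Section~\ref{sec:cover}, turns a complete cover into a solution.

\begin{lemma}\label{lem:cover}
Let $Q$ be valid with $S(Q)=\emptyset$.
\begin{enumerate}
\item[(a)] There are probes $c^1,c^2,c^3,c^4\in Q$ of types $1,2,3,4$, all with the same sign $\sigma$, such that the four orthants $O(c^i,\sigma)$ have a common point.
\item[(b)] For any such probes, the coordinatewise maximum (if $\sigma=+1$) or minimum (if $\sigma=-1$) of $r(c^1),\dots,r(c^4)$ is a solution to $\Tarski^*(n,3)$.
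\end{enumerate}
\end{lemma}

\section{The Algorithm}\label{sec:alg}

The third lemma, proved in Section~\ref{sec:balanced}, supplies the next probe.

\begin{lemma}\label{lem:balanced}
For every finite nonempty $S\subseteq\Z^3$, there is a probe each of whose two orthants contains at least $|S|/128$ points of $S$.
\end{lemma}

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\textbf{Algorithm 1.}
\begin{enumerate}
\item Set $Q\leftarrow Q_0$.
\item While $S(Q)\ne\emptyset$: take the probe $c$ given by Lemma~\ref{lem:balanced} for $S(Q)$, query $f(r(c))$ to learn its sign, and add $c$ to $Q$.
\item Find four probes as in Lemma~\ref{lem:cover}(a), and output the point given by Lemma~\ref{lem:cover}(b).
\end{enumerate}
\end{minipage}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Initially $|S(Q)|\le(8n+5)^3$. Each round removes at least a $1/128$ fraction of $S(Q)$, whichever sign is returned. So the loop ends after at most $384\ln(8n+5)+1$ rounds. Each round makes one query, and the other steps make none. By Lemma~\ref{lem:valid}, $Q$ is valid throughout. By Lemma~\ref{lem:cover}, the last step succeeds and outputs a solution.
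\end{proof}

\section{Proof of Lemma~\ref{lem:cover}}\label{sec:cover}

\noindent\textbf{Part (a).}
Write $U_i=U_i(Q)$ and $D_i=D_i(Q)$. We first check that these eight sets cover the real cube $K$. Given $x\in K$, round each coordinate down to get an integer point $y\in K$. Since $S(Q)=\emptyset$, the point $y$ lies in $O(c,\sigma)$ for some $c\in Q$ of some type $i$ and sign $\sigma$. By integrality, $\sigma s^i_j(y_j-c_j)\ge-1$ for all $j$. As $|x_j-y_j|<1$, we get $x\in O(c,\sigma)$ as well.

The sets $U_i$ and $D_i$ are open and disjoint. Neither is all of $\R^3$, since each is a finite union of translates of one orthant. So the continuous function
\[
g_i(x)=\dist(x,\R^3\setminus U_i)-\dist(x,\R^3\setminus D_i)
\]
is positive on $U_i$, negative on $D_i$, and zero elsewhere. By Observation~\ref{obs:faces}, for $j\in[3]$ the function $g_j$ is positive on the face $x_j=2$ of $K$ and negative on the opposite face. By compactness, the same holds for $h_j=g_j-\eta g_4$ when $\eta>0$ is small enough. Theorem~\ref{thm:pm} now gives $x\in K$ with
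\[
g_1(x)=g_2(x)=g_3(x)=\eta\,g_4(x).
\]
The common value is nonzero because $x$ is covered. If it is positive, then $x$ lies in all four $U_i$. If it is negative, then $x$ lies in all four $D_i$. This proves (a).

\medskip\noindent\textbf{Part (b).}
Let $x$ be a common point of the four orthants, and put $q^i=r(c^i)$. Suppose that $\sigma=+1$, and let $z$ be the coordinatewise maximum of $q^1,\dots,q^4$. Fix $j\in[3]$. Since $s^j_j=-1$, we have $x_j<c^j_j+2$. For $i\ne j$ we have $s^i_j=1$, so $c^i_j<x_j+2$. As $c^j$ has sign $+1$, it follows that
\[
c^i_j<c^j_j+4\le8f(q^j)_j+4\qquad\text{for all }i\in[4].
\]
Thus $c^i_j/8<f(q^j)_j+\frac12$. Since $f(q^j)_j\in[n]$, rounding gives $q^i_j\le f(q^j)_j$. Taking the maximum over $i$ and using $q^j\preceq z$, we obtain
\[
z_j\le f(q^j)_j\le f(z)_j.
\]
Also $f(z)_4\ge f(q^4)_4=+1$, so $z$ is a solution.

If $\sigma=-1$, the same steps give $c^i_j>c^j_j-4>8f(q^j)_j-4$, and hence $q^i_j\ge f(q^j)_j$. The coordinatewise minimum $z$ then satisfies $z_j\ge f(q^j)_j\ge f(z)_j$ for all $j\in[3]$, and $f(z)_4\le f(q^4)_4=-1$. \qed

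\section{Proof of Lemma~\ref{lem:balanced}}\label{sec:balanced}

For $x\in\Z^3$ and $i\in[4]$, fix a probe $p^i(x)$ of type $i$ nearest to $x$. Then $|x_j-p^i(x)_j|\le2$ for every $j$, with equality only if $x_j\equiv i+2\pmod4$.

\begin{claim}\label{claim:pair}
For any $x,y\in\Z^3$, possibly equal, there are $i\in[4]$ and $\sigma\in\{\pm1\}$ such that
\[
y\in O(p^i(x),\sigma)\qquad\text{and}\qquad x\in O(p^i(y),-\sigma).
\]
\end{claim}

\begin{proof}
Let $Z=\{j:x_j=y_j\}$. Call a type $i$ \emph{aligned} if there is a $\sigma$ with $\sigma s^i_j(y_j-x_j)\ge0$ for all $j$. The vectors $\pm s^i$ exhaust $\{\pm1\}^3$, so for $|Z|=0,1,2,3$ the number of aligned types is $1,2,4,4$, respectively. This is always more than $|Z|$. Each $j\in Z$ satisfies $x_j\equiv i+2\pmod4$ for exactly one type $i$. Hence some aligned type $i$ has $x_j\not\equiv i+2\pmod4$ for all $j\in Z$. With the corresponding $\sigma$,
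\[
\sigma s^i_j\big(y_j-p^i(x)_j\big)\ \ge\ |y_j-x_j|-|x_j-p^i(x)_j|\ \ge\ -1,
\]
because the middle expression is at least $1-2$ for $j\notin Z$ and at least $0-1$ for $j\in Z$. So $y\in O(p^i(x),\sigma)$. Exchanging $x$ with $y$ and $\sigma$ with $-\sigma$ gives the other inclusion.
\end{proof}

We finish by double counting.\footnote{Lemma~\ref{lem:balanced} takes the place of the balanced-point lemma of \cite{CLY26}, which is proved using medians. It is also a relative of Dilworth-type theorems for several partial orders; see \cite{FP24}.} Suppose that the lemma fails for $S$. Then for each $x\in S$ and $i\in[4]$ there is a sign $\tau_i(x)$ such that $O(p^i(x),\tau_i(x))$ contains fewer than $|S|/128$ points of $S$. Say that $x$ \emph{sees} the points of $S$ in these four orthants. Each $x$ sees fewer than $|S|/32$ points.

By the pigeonhole principle, the vector $(\tau_1(x),\dots,\tau_4(x))$ is constant on some $T\subseteq S$ with $|T|\ge|S|/16$. Given $x,y\in T$, take $i$ and $\sigma$ from Claim~\ref{claim:pair}. The common value $\tau_i(x)=\tau_i(y)$ is either $\sigma$ or $-\sigma$, so $x$ sees $y$ or $y$ sees $x$. Counting the ordered pairs $(x,y)\in T\times T$ in which $x$ sees $y$, we get
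\[
\frac{|T|^2}{2}<|T|\cdot\frac{|S|}{32}.
\]
This gives $|T|<|S|/16$, a contradiction. \qed

\section{Conclusion and Discussion}

Once the orthants are placed on shifted lattices, the bound for $\Tarski^*(n,3)$ follows from a greedy cover and one fixed point argument. The dimension matters in Claim~\ref{claim:pair}. In $\R^k$ there are $2^{k-1}$ pairs of opposite orthants, and a query supplies $k+1$ signs, which is enough exactly when $k\le3$. Our argument therefore does not recover the general bound of \cite{CGLRY26}. It would be interesting to know whether that bound also has a covering proof that avoids safe functions.

\appendix

\section{From $\Tarski^*$ to $\Tarski$}\label{app:reduction}

The following reduction is standard \cite{FPS22,CL22}.

\begin{lemma}\label{lem:reduction}
If $\Tarski^*(n,k)$ can be solved with $q$ queries, then $\Tarski(n,k+1)$ can be solved with $(k+1)\lceil\log_2n\rceil(q+1)$ queries.
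\end{lemma}

\begin{proof}
Let $F$ be the input. We maintain points $\ell\preceq u$ with $\ell\preceq F(\ell)$ and $F(u)\preceq u$, starting from the bottom and top of the grid. By monotonicity, $F$ maps the box between $\ell$ and $u$ into itself. If $\ell=u$, this point is a fixed point.

Otherwise, pick a coordinate $m$ with $\ell_m<u_m$. For ease of notation assume $m=k+1$, and let $t=\lceil(\ell_m+u_m)/2\rceil$. For $y\in[n]^k$, define a point $\hat y$ of the box by $\hat y_m=t$ and $\hat y_j=\min(\max(y_j,\ell_j),u_j)$ for $j\in[k]$. Put $f(y)_j=F(\hat y)_j$ for $j\in[k]$, and let $f(y)_{k+1}=+1$ if $F(\hat y)_m\ge t$ and $-1$ otherwise. Then $f$ is monotone, and a query to $f$ costs one query to $F$.

Find a solution $y$ for $f$ and query $F(\hat y)$. Since $\ell_j\le F(\hat y)_j\le u_j$, the inequality $F(\hat y)_j\ge y_j$ implies $F(\hat y)_j\ge\hat y_j$, and likewise for $\le$. So there are two cases.
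\begin{itemize}
\item If $f(y)_{k+1}=+1$, then $F(\hat y)\succeq\hat y$, and we set $\ell\leftarrow\hat y$.
\item If $f(y)_{k+1}=-1$, then $F(\hat y)\preceq\hat y$ and $F(\hat y)_m<t$, and we set $u\leftarrow F(\hat y)$.
\end{itemize}
The invariant is preserved, in the second case by monotonicity. No side of the box grows, and the number $w=u_m-\ell_m+1$ drops to at most $\lceil w/2\rceil$. So each coordinate is picked at most $\lceil\log_2n\rceil$ times.
\end{proof}

\section{Running Time}\label{app:time}

We show that Algorithm~1 runs in $(\log n)^{O(1)}$ time if we settle for probes with $|S|/256$ points in each orthant, where $S=S(Q)$. This doubles the bound on the number of rounds and changes nothing else. The time bound carries over to $\Tarski(n,4)$ through the proof of Lemma~\ref{lem:reduction}.

Step 3 can try all $O(\log^4n)$ quadruples of probes. For Step 2, the orthants of $Q$ split the integers in each coordinate into at most $|Q|+1$ intervals. So $S$ is a disjoint union of $O(\log^3n)$ explicitly known boxes, and we can count its points in any axis-parallel halfspace or orthant in $(\log n)^{O(1)}$ time.

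Fix a type $i$ and a coordinate $j$. For $t\equiv i\pmod4$ with $0<t<8n+8$, let $L(t)$ and $R(t)$ be the fractions of points $x\in S$ with $x_j<t+2$ and with $x_j>t-2$, respectively. The function $L$ is nondecreasing and $R$ is nonincreasing. So the values of $t$ split into $O(1)$ intervals on which $\lfloor768L\rfloor$ and $\lfloor768R\rfloor$ are both constant. Find these intervals by binary search and choose one representative in each. Over all four types, there are $O(1)$ probes whose three coordinates are representatives, and we test them all.

One of them passes the test. Indeed, let $c$ be the probe given by Lemma~\ref{lem:balanced}. Both of its orthants meet $K$, so $0<c_j<8n+8$ for all $j$. Replace each $c_j$ by the representative of its interval. Each orthant of $c$ is an intersection of three halfspaces, and each halfspace loses fewer than $|S|/768$ points of $S$. Hence each orthant keeps at least $|S|/128-3|S|/768=|S|/256$ points.

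\begin{thebibliography}{CGLRY26}

\bibitem[CGLRY26]{CGLRY26}
X.~Chen, R.~Gao, Y.~Li, A.~Rubinstein and M.~Yannakakis.
Tarski fixed points in quasi-FPT queries.
arXiv:2610.07055, 2026.

\bibitem[Cha98]{Cha98}
T.~M. Chan.
Approximate nearest neighbor queries revisited.
\emph{Discrete \& Computational Geometry}, 20:359--373, 1998.

\bibitem[CL22]{CL22}
X.~Chen and Y.~Li.
Improved upper bounds for finding Tarski fixed points.
In \emph{EC}, 2022. arXiv:2202.05913.

\bibitem[CLY23]{CLY23}
X.~Chen, Y.~Li and M.~Yannakakis.
Reducing Tarski to Unique Tarski (in the black-box model).
In \emph{CCC}, 2023.

\bibitem[CLY24]{CLY24}
X.~Chen, Y.~Li and M.~Yannakakis.
Computing a fixed point of contraction maps in polynomial queries.
In \emph{STOC}, 2024.

\bibitem[CLY26]{CLY26}
X.~Chen, Y.~Li and M.~Yannakakis.
The mystery deepens: On the query complexity of Tarski fixed points.
arXiv:2604.00268, 2026.

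\bibitem[DQY11]{DQY11}
C.~Dang, Q.~Qi and Y.~Ye.
Computational models and complexities of Tarski's fixed points.
Technical report, Stanford University, 2011.

\bibitem[EPRY20]{EPRY20}
K.~Etessami, C.~Papadimitriou, A.~Rubinstein and M.~Yannakakis.
Tarski's theorem, supermodular games, and the complexity of equilibria.
In \emph{ITCS}, 2020.

\bibitem[FP24]{FP24}
J.~Fox and H.~T. Pham.
A multipartite analogue of Dilworth's theorem.
arXiv:2401.00827, 2024.

\bibitem[FPS22]{FPS22}
J.~Fearnley, D.~P\'alv\"olgyi and R.~Savani.
A faster algorithm for finding Tarski fixed points.
\emph{ACM Transactions on Algorithms}, 18(3), 2022.

\bibitem[HL25]{HL25}
S.~Haslebacher and J.~Lill.
A levelset algorithm for 3D-Tarski.
arXiv:2510.14777, 2025.

\bibitem[HLSW25]{HLSW25}
S.~Haslebacher, J.~Lill, P.~Schnider and S.~Weber.
Query-efficient fixpoints of $\ell_p$-contractions.
In \emph{FOCS}, 2025.

\bibitem[Kuh60]{Kuh60}
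H.~W. Kuhn.
Some combinatorial lemmas in topology.
\emph{IBM Journal of Research and Development}, 4:518--524, 1960.

\bibitem[LW26]{LW26}
B.~Liu and Z.~Wang.
Dimension amplification for Tarski fixed-point query lower bounds.
arXiv:2610.05644, 2026.

\bibitem[Mir40]{Mir40}
C.~Miranda.
Un'osservazione su un teorema di Brouwer.
\emph{Bollettino dell'Unione Matematica Italiana} (2), 3:5--7, 1940.

\bibitem[Ost65]{Ost65}
P.~A. Ostrand.
Dimension of metric spaces and Hilbert's problem 13.
\emph{Bulletin of the American Mathematical Society}, 71:619--622, 1965.

\bibitem[Tar55]{Tar55}
A.~Tarski.
A lattice-theoretical fixpoint theorem and its applications.
\emph{Pacific Journal of Mathematics}, 5:285--309, 1955.

\bibitem[Z\'ol26]{Zol26}
K.~Z\'olomy.
The six-dimensional Tarski problem is $\Omega(\log^3n)$-hard.
arXiv:2610.21785, 2026.

\end{thebibliography}

\end{document}
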